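# Optimal Berry–Esseen bounds for estimating-function estimators of determinantal point processes, without decay of the kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lavancier, Poinas and Waagepetersen proved asymptotic normality of second-order estimating-function estimators for non-stationary determinantal point processes (DPPs). They assume decay of the kernel, regular windows, test functions of finite range, and a variance lower bound. We remove the first two assumptions, replace the third by integrable polynomial tails, and show that the fourth is automatic when the kernel has operator norm less than one. For estimating functions of any order we obtain the optimal rate $|W|^{-1/2}$, uniformly over convex sets. The proof rests on a Berry–Esseen theorem for nonlinear local statistics of an arbitrary Hermitian DPP, which uses no mixing.

## 1. Introduction and results

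### 1.1 Setting and previous work

All kernels are Hermitian and locally of trace class, with $0\le K\le I$. The DPP with kernel $K$ has joint intensities $\rho^{(j)}(x)=\det[K(x_a,x_b)]_{a,b\le j}$.

Let $K_\theta$, $\theta\in\Theta\subset\mathbb R^p$, be kernels on $\mathbb R^d$. A DPP $X$ with kernel $K_{\theta^*}$ is observed in a bounded Borel set $W$ of volume $n=|W|\ge1$. The estimating function $e(\theta)\in\mathbb R^p$ has blocks
$$e_i(\theta)=\sum^{\ne}_{x\in (X\cap W)^{q_i}}f_i(x;\theta)-\int_{W^{q_i}}f_i(x;\theta)\rho^{(q_i)}(x;\theta)\,dx ,$$
where the sum is over tuples of distinct points. Put $q=\max q_i$ and $\Sigma=\operatorname{Cov}e(\theta^*)$. Let $H$ be the matrix with block rows
$$n^{-1}\int_{W^{q_i}} f_i(x;\theta^*)\nabla_\theta\rho^{(q_i)}(x;\theta^*)^T\,dx .$$
Throughout, $Z$ is a standard Gaussian vector.

Lavancier, Poinas and Waagepetersen [1, Theorems 3.1 and 3.4] treat $q=2$. They show that $n\Sigma^{-1/2}H(\hat\theta-\theta^*)\to Z$ in law for some sequence of roots $\hat\theta$ of $e$, with no rate. Besides smoothness and non-degeneracy of $H$, they assume:

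- **(D2)** $\sup_{|u-v|>r}|K_{\theta^*}(u,v)|=o(r^{-(d+\epsilon)/2})$ for some $\epsilon>0$;
- **(W)** a neighbourhood of $\partial W$ of fixed width has volume $o(n)$;
- **(F2)** the $f_i$ have finite range;
- **(D3)** the smallest eigenvalue of $\Sigma/n$ stays away from zero.

Their general Theorem 2.1 takes the central limit theorem for $e(\theta^*)$ as a hypothesis. For DPPs they obtain it from Poinas, Delyon and Lavancier [2].

The strongest related results that I know are the following.

- *Without decay conditions.* Central limit theorems are known for linear statistics (Soshnikov [3]) and for stationary DPPs (Biscio and Lavancier [4]). Fujimori, Sakamoto and Shimizu [5] treat composite likelihoods of any order in the stationary case, without a rate.
- *General geometric statistics.* Błaszczyszyn, Yogeshwaran and Yukich [6] prove qualitative central limit theorems when correlations decay faster than every power.
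- *Rates for nonlinear statistics.* Wiroonsri [7] obtains the Wasserstein rate $n^{-1/(4d+2)}$ for exponentially decaying kernels. Cong, Xia and Yukich [9], extending [8], obtain the Wasserstein rate $(\log n)^{3d}n^{-1/2}$. For local $U$-statistics of DPPs they require a stationary kernel with doubly exponential decay [9, Theorem 3.13]. Under polynomial mixing their general bound loses a power of $n$.

### 1.2 The main theorem

Fix $M\ge1$, $\gamma>0$ and $r_0\in(0,1]$ with $\Theta_0=\{|\theta-\theta^*|\le r_0\}\subset\Theta$. For $x\in(\mathbb R^d)^j$ put
$$\sigma_j(x)=(1+\operatorname{diam}x)^{-d(j-1)-\gamma}.$$
We assume:

- **(A1)** $K_{\theta^*}(u,u)\le M$ on $W$.
- **(A2)** $f_i(x;\cdot)$ is $C^2$ on $\Theta_0$. It and its first two derivatives are bounded in norm by $M\sigma_{q_i}(x)$.
- **(A3)** Whenever $f_i(x;\cdot)\not\equiv0$ on $\Theta_0$, the function $\rho^{(q_i)}(x;\cdot)$ is $C^2$ on $\Theta_0$. It and its first two derivatives are bounded in norm by $M$.
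- **(A4)** $H$ is invertible and $\|H^{-1}\|\le M$.

For large windows these follow from (D1), (F1), (F2) and (F3) or (F3′) of [1], together with boundedness of the intensity and of the $f_i$. The proof in [1] also uses these two bounds, through its condition (X1) and through [2].

Write $d_c(Y,Z)=\sup_{\mathcal B}|\mathbb P(Y\in\mathcal B)-\mathbb P(Z\in\mathcal B)|$, where $\mathcal B$ ranges over convex Borel sets.

**Theorem 1.** Assume (A1)–(A4). There are $r_1\in(0,r_0]$ and $C$, depending only on $d,p,q,\gamma,M,r_0$, such that the following hold.

(a) With probability at least $1-C/n$, the function $e$ has exactly one zero in $\{|\theta-\theta^*|\le r_1\}$. Let $\hat\theta$ be any estimator equal to that zero when there is exactly one. Then $\mathbb P(\sqrt n\,|\hat\theta-\theta^*|>t)\le C/t^2+C/n$ for all $t>0$.

(b) If $\Sigma\ge\tau nI$ with $\tau>0$, then
$$d_c\big(n\Sigma^{-1/2}H(\hat\theta-\theta^*),\,Z\big)\le C_\tau\, n^{-1/2},$$
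where $C_\tau$ depends only on $\tau$ and the constants above.

(c) If $\|K_{\theta^*}\|\le1-\delta$ on $L^2(W)$ with $0<\delta<1$, then $\Sigma\ge\tau nI$ for some $\tau>0$ depending only on $\delta$ and the constants above.

(d) Along any sequence of windows satisfying (A1)–(A4) with fixed constants, if $n\to\infty$ and $\Sigma/n\to\Sigma_\infty$, possibly singular, then $\sqrt nH(\hat\theta-\theta^*)\to\mathcal N(0,\Sigma_\infty)$ in law.

**Remarks.**

1. *New kernels are covered.* An example is $\sqrt{\rho(u)\rho(v)}\prod_i\frac{\sin\pi(u_i-v_i)}{\pi(u_i-v_i)}$ with $0<\inf\rho\le\sup\rho<1$. It violates (D2) for every $d\ge2$.
2. *Condition (D3) is redundant in the usual models.* Part (c) applies whenever the model contains $cK_{\theta^*}$ for some $c>1$. This holds at every interior parameter of a model with a free multiplicative constant in the kernel, such as the intercept of a log-linear intensity.
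3. *The rate is optimal.* Take $K_\theta=\theta K_0$ with $K_0(u,u)=1$ and $\theta^*\|K_0\|<1$, and take $q=1$, $f\equiv1$. Then $n\hat\theta$ is the number of points. It is an integer with variance $O(n)$, so it has an atom of mass at least $cn^{-1/2}$.
4. *The variance condition in (b) cannot be dropped when $\|K_{\theta^*}\|=1$.* For the sine process of intensity $\theta$ on $[0,n]$, the number of points has variance of order $\log n$. The same estimator then has an atom of mass at least $c(\log n)^{-1/2}$.

### 1.3 Local statistics

Now let $W$ be any standard Borel space with a finite reference measure, and let $X$ be a DPP on $W$ with trace-class kernel $K$. Write $N(D)=|X\cap D|$ and $k(D)=\mathbb EN(D)$.

Let $A\ge1$. An *$A$-system* is a finite family of measurable sets $D_\alpha$ with weights $s_\alpha>0$ such that, for all $\alpha$,
$$k(D_\alpha)\le A,\qquad \sum_{\beta\sim\alpha}s_\beta\le A .$$
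Here $\beta\sim\alpha$ means $D_\alpha\cap D_\beta\neq\emptyset$. A measurable function $F$ from finite subsets of $W$ to $\mathbb R^p$ is *$A$-local* if, for some $A$-system and measurable $F_\alpha$,
$$F(S)=\sum_\alpha s_\alpha F_\alpha(S\cap D_\alpha),\qquad |F_\alpha(I)|\le A^{|I|}.$$
Put $\nabla_yF(S)=F(S\cup\{y\})-F(S\setminus\{y\})$. We write $F$ also for $F(X)$.

**Theorem 2.** Let $F$ be $A$-local, and let $n\ge1$ satisfy $k(W)\le An$. There is $C=C(A,p)$ such that:

(i) $\mathbb E|F-\mathbb EF|^2\le\mathbb E\sum_{y\in X}|\nabla_yF|^2\le Cn$.

(ii) If $\Sigma=\operatorname{Cov}F\ge A^{-1}nI$, then $Y=\Sigma^{-1/2}(F-\mathbb EF)$ satisfies $d_c(Y,Z)\le Cn^{-1/2}$.

Part (ii) is the main new probabilistic result. Nothing is assumed about $K$ off the diagonal, and projection kernels are allowed. For bounded intensity it covers the statistics $\sum_{I\subset X}f(I)$ of [2, 7], with $f$ bounded and of finite range. It does not cover the general stabilizing or dependently marked scores of [6, 9].

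We use the exterior-algebra description of DPPs (see Lyons [10]) to construct a covariance identity of the kind used in the Malliavin–Stein method [11, 12]. The key fact is that the relevant number operator can be inverted locally, whatever the kernel. Anticommutation then replaces decay of correlations. The smoothing and recursion in Section 4 follow the approach of Götze [13] and Schulte and Yukich [14].

## 2. Preliminaries

In Sections 2–4, $C\ge1$ depends only on $A$, $p$ and explicitly fixed constants. It may change at each occurrence, including in expressions such as $C^{N(D)}$.

Write $N_\alpha=N(D_\alpha)$ and $N_{\alpha\beta}=N(D_\alpha\cup D_\beta)$. The definition of a system gives
$$\sum_{\alpha:\,y\in D_\alpha}s_\alpha\le A,\qquad \sum_\alpha s_\alpha k(D_\alpha)\le A^2n.\tag{1}$$
The *enlarged system* is obtained by adding, for each ordered pair $\alpha\sim\beta$, the set $D_\alpha\cup D_\beta$ with weight $s_\alpha s_\beta$. It is a $6A^2$-system.

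For $\lambda\ge1$ and a function $g\ge0$ on $j$-point sets,
$$\mathbb E\Big[\lambda^{N(D)}\sum_{I\subset X,|I|=j}g(I)\Big]\le\lambda^je^{(\lambda-1)k(D)}\,\mathbb E\sum_{I\subset X,|I|=j}g(I).\tag{2}$$
Indeed, $\lambda^{N(D)}\le\lambda^j\sum_{J\subset (X\cap D)\setminus I}(\lambda-1)^{|J|}$, and the Hadamard–Fischer inequality gives $\rho^{(j+l)}(x,z)\le\rho^{(j)}(x)\prod_i K(z_i,z_i)$. In particular,
$$\mathbb E\lambda^{N(D)}\le e^{(\lambda-1)k(D)},\qquad \mathbb E[N(D')\lambda^{N(D)}]\le\lambda e^{(\lambda-1)k(D)}k(D').\tag{3}$$

If $F$ is $A$-local, then for $y\in X$ and each fixed $m\ge1$,
$$|\nabla_yF|\le2\sum_{\alpha:\,y\in D_\alpha}s_\alpha A^{N_\alpha},\qquad \sum_{y\in X}|\nabla_yF|^m\le C\sum_\alpha s_\alpha N_\alpha A^{mN_\alpha}.\tag{4}$$
The second bound follows from the first by Hölder's inequality and (1). Its right side has mean at most $Cn$ by (1) and (3). This proves the second inequality of Theorem 2(i).

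To handle estimators without losing a logarithm, we work with a class larger than that of convex sets. Let $\Psi_p$ consist of the functions $\psi=g+r$ on $\mathbb R^p$ such that

- $g$ is convex and $|\operatorname{grad}g|=1$ almost everywhere;
- $r$ is Lipschitz with constant at most $1/(2\sqrt p)$.

These functions are 2-Lipschitz. The class is invariant under $\psi\mapsto\lambda^{-1}\psi(\lambda\,\cdot+b)+c$ for $\lambda>0$, $b\in\mathbb R^p$, $c\in\mathbb R$.

For a convex set $\mathcal B\ne\emptyset,\mathbb R^p$, let $d_{\mathcal B}$ be the signed distance to its boundary, negative inside. Then $d_{\mathcal B}$ is convex with unit gradient almost everywhere, and $\{d_{\mathcal B}<0\}\subset\mathcal B\subset\{d_{\mathcal B}\le0\}$.

**Lemma 3.** $\mathbb P(|\psi(Z)|\le t)\le Ct$ for all $\psi\in\Psi_p$ and $t\ge0$.

*Proof.* At almost every point, $\pm\partial_ig\ge p^{-1/2}$ for some $i$ and some sign. Fix $i$ and the sign. On a line parallel to the $i$th axis, convexity shows that this condition defines an interval, up to a null set. On that interval $\psi$ is monotone with slope at least $1/(2\sqrt p)$ in absolute value. The part where $|\psi|\le t$ thus has length at most $4\sqrt p\,t$. Apply Fubini's theorem and sum over the $2p$ choices. ∎

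We prove Theorem 2(ii) in the stronger form
$$\kappa:=\sup_{\psi\in\Psi_p}|\mathbb P(\psi(Y)\le0)-\mathbb P(\psi(Z)\le0)|\le Cn^{-1/2}.\tag{5}$$
Adding small constants to $\psi$ shows that $\kappa$ also controls the sets $\{\psi<0\}$. Hence $d_c(Y,Z)\le\kappa$.

## 3. A covariance identity

In this section $W$ is a finite set with counting measure. No constant depends on its cardinality.

### 3.1 Exterior algebra

Let $\hat W$ be the disjoint union of $W$ and a copy of $W$. On $\mathbb C^{\hat W}$ define the orthogonal projections
$$P=\begin{pmatrix}K&\sqrt{K-K^2}\\ \sqrt{K-K^2}&I-K\end{pmatrix},\qquad Q=I-P.$$
The exterior algebra $\bigwedge\mathbb C^{\hat W}$ has an orthonormal basis $(e_S)_{S\subset\hat W}$. We write $v(S)$ for coordinates, and inner products are linear in the second argument. Functions of $S$ act as diagonal operators.

Let $\Omega=\phi_1\wedge\dots\wedge\phi_r$, where the $\phi_i$ form an orthonormal basis of the range of $P$. Then $|\Omega(S)|^2$ is the law of the DPP with kernel $P$ [10], and $S\cap W$ has the law of $X$. We work on this probability space. Thus $\|G\Omega\|^2=\mathbb E|G|^2$ for a function $G$.

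Let $a_y^*v=e_y\wedge v$, with adjoint $a_y$. Write $[\cdot,\cdot]$ for commutators and $\{\cdot,\cdot\}$ for anticommutators. Then
$$\{a_y,a_z\}=0,\qquad\{a_y,a_z^*\}=\delta_{yz},\qquad a_y^*a_y=1_{y\in S},\qquad [a_y,G]=(\nabla_yG)a_y=a_y\nabla_yG .$$

Let $\mathfrak A(D)$ be the unital algebra generated by $a_y,a_y^*$ for $y\in D$. Its elements do not change the configuration outside $D$. An element that changes the degree by $j$ therefore changes $N(D')$ by $j$ for every $D'\supset D$. We call it even or odd according to the parity of $j$. Elements belonging to disjoint sets anticommute if both are odd, and commute if one is even.

Since $Q\phi_i=0$ and $(Pe_z)\wedge\Omega=0$,
$$\sum_zQ_{yz}a_z\Omega=0,\qquad\sum_yP_{yz}a_y^*\Omega=0.\tag{6}$$
Let $\mathcal N=\sum_{y,z}Q_{yz}a_y^*a_z$. On a wedge product of eigenvectors of $P$, it counts the factors from $\ker P$. In degree $r$ its kernel is therefore $\mathbb C\Omega$, and its other eigenvalues are at least 1. For any degree-preserving operator $O$, (6) gives
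$$\|O\Omega-\langle\Omega,O\Omega\rangle\Omega\|^2\le\langle O\Omega,\mathcal NO\Omega\rangle=\sum_y\Big\|\sum_zQ_{yz}[a_z,O]\Omega\Big\|^2\le\sum_z\|[a_z,O]\Omega\|^2.\tag{7}$$
Taking for $O$ the components of $F$ proves Theorem 2(i) for finite $W$.

### 3.2 Local inversion of $\mathcal N$

**Lemma 4.** Let $D\subset W$ with $k(D)\le A$. Let $G$ be a real function of $S\cap D$ with $|G|\le A^{N(D)}$. There is a degree-preserving $T\in\mathfrak A(D)$ such that
$$\mathcal NT\Omega=(G-\mathbb EG)\Omega,$$
and $T$ has norm at most $C^m$ on the subspace $\{N(D)=m\}$ for each $m$.

*Proof.* For degree-preserving $O\in\mathfrak A(D)$ put
$$\mathcal CO=\sum_{y,z\in D}K_{yz}\{a_y^*,[a_z,O]\}\in\mathfrak A(D).$$
The operator $[a_z,O]$ vanishes for $z\notin D$, and it anticommutes with $a_y^*$ for $y\notin D$. The two identities in (6) therefore give, in turn,
$$\mathcal NO\Omega=\sum_{y,z}Q_{yz}a_y^*[a_z,O]\Omega=\Big(\sum_{z\in D}a_z^*[a_z,O]-\mathcal CO\Big)\Omega .$$

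Let $a_I^*v=e_I\wedge v$, with adjoint $a_I$. Call $O$ an *$l$-body operator* if $O=\sum t_{IJ}a_I^*a_J$, summed over $l$-subsets $I,J$ of $D$. Let $\|O\|_{(l)}$ be the operator norm of the matrix $t$. This is also the norm of $O$ on $\bigwedge^l\mathbb C^D$.

For such $O$, the anticommutation relations show that $\sum_za_z^*[a_z,O]=lO$ and that $\mathcal CO$ is an $(l-1)$-body operator. Hence
$$\mathcal NO\Omega=(lO-\mathcal CO)\Omega.\tag{8}$$

We need two norm bounds. First, $\sum_Ja_J^*a_J=\binom{N(D)}l$ and $\langle v',Ov\rangle=\sum t_{IJ}\langle a_Iv',a_Jv\rangle$. So $O$ has norm at most $\binom ml\|O\|_{(l)}$ on $\{N(D)=m\}$.

Second, diagonalize the restriction of $K$ to $D$, with eigenvalues $\lambda_i$ and unit eigenvectors $\chi_i$. Put $b_i^*v=\chi_i\wedge v$, so that $\|b_i\|\le1$ and $\mathcal CO=\sum_i\lambda_i\{b_i^*,[b_i,O]\}$. Since $O$ annihilates degrees below $l$, this equals $\sum_i\lambda_ib_iOb_i^*$ on $\bigwedge^{l-1}\mathbb C^D$. As $\sum\lambda_i=k(D)$, we obtain
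$$\|\mathcal CO\|_{(l-1)}\le A\|O\|_{(l)}.$$

By Möbius inversion, $G=\sum_{I\subset D}g(I)a_I^*a_I$ with $|g(I)|\le(1+A)^{|I|}$. Let $G_l$ be the part with $|I|=l$, and set
$$T=\sum_{l\ge1}\sum_{i=0}^{l-1}\frac{(l-i-1)!}{l!}\,\mathcal C^iG_l .$$
When (8) is applied, the inner sum telescopes to $(G_l-\mathcal C^lG_l/l!)\Omega$, and $\mathcal C^lG_l$ is a scalar. Thus $\mathcal NT\Omega=(G-c)\Omega$ for a constant $c$. Pairing with $\Omega$ gives $c=\mathbb EG$.

Since $(l-i-1)!/l!\le1/i!$, the $j$-body part of $T$ has $\|\cdot\|_{(j)}$-norm at most $(1+A)^je^{A(1+A)}$. On $\{N(D)=m\}$ the norm of $T$ is therefore at most $e^{A(1+A)}(2+A)^m$. It is zero for $m=0$, because $T$ has no 0-body part. ∎

### 3.3 Estimates from anticommutation

A *field* is a family of operators $B_z=\sum_\alpha s_\alpha B_z^\alpha$, $z\in W$, with these properties:

- $B_z^\alpha\in\mathfrak A(D_\alpha)$ lowers the degree by one, and is zero for $z\notin D_\alpha$;
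- $\sum_z\|B_z^\alpha v\|^2\le C^m\|v\|^2$ for $v\in\{N_\alpha=m\}$.

For $\chi\in\mathbb C^W$ write $B(\chi)=\sum_z\chi_zB_z$.

**Lemma 5.** Let $B$ be a field and fix $\lambda\ge1$. For all $\alpha,\beta,\chi$ and all vectors $v,v_z$:

(i) $\big\|\sum_z(B_z^\alpha)^*v_z\big\|^2\le C\sum_{z\in D_\alpha}\|C^{N_\alpha}v_z\|^2$;

(ii) $\sum_z\|\lambda^{N_\beta}B_z^\alpha\Omega\|^2+\sum_{x,z}\|\lambda^{N_\beta}\{a_x,B_z^\alpha\}\Omega\|^2\le Ck(D_\alpha)$;

(iii) $\|B(\chi)v\|^2+\|B(\chi)^*v\|^2\le C\sum_\alpha s_\alpha\|\chi1_{D_\alpha}\|^2\|C^{N_\alpha}v\|^2$;

(iv) $\|\lambda^{N_\beta}B(\chi)\Omega\|^2\le C\|\chi\|^2$.

*Proof.* (i) Take the adjoint of the defining bound on each eigenspace of $N_\alpha$.

(ii) Only $x\in D_\alpha$ contribute, and $\sum_{x\in D_\alpha}a_x^*a_x=N_\alpha$. Also $B_z^\alpha$ vanishes on $\{N_\alpha=0\}$. Hence
$$\sum_z\|B_z^\alpha v\|^2+\sum_{x,z}\|\{a_x,B_z^\alpha\}v\|^2\le5\langle v,N_\alpha C^{N_\alpha}v\rangle .$$
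The operators here lower $N_{\alpha\beta}$ by one or two, and $N_\beta\le N_{\alpha\beta}$. So the left side of (ii) is at most this expression with $v=\lambda^{N_{\alpha\beta}}\Omega$. Now use (3).

(iii) Put $O_\alpha=\sum_z\chi_zB_z^\alpha$. These operators are odd, so $\{O_\alpha^*,O_\beta\}=0$ unless $\alpha\sim\beta$. The left side of (iii) is therefore
$$\sum_{\alpha\sim\beta}s_\alpha s_\beta\big(\langle O_\alpha v,O_\beta v\rangle+\langle O_\beta^*v,O_\alpha^*v\rangle\big)\le A\sum_\alpha s_\alpha\big(\|O_\alpha v\|^2+\|O_\alpha^*v\|^2\big).$$
By Cauchy–Schwarz, $O_\alpha$ maps $\{N_\alpha=m\}$ to $\{N_\alpha=m-1\}$ with norm at most $C^m\|\chi1_{D_\alpha}\|$. This proves (iii).

(iv) Conjugating $B_z^\alpha$ by $\lambda^{N_\beta}$ is the same as conjugating it by $\lambda^{N(D_\alpha\cap D_\beta)}$. So $\lambda^{N_\beta}B_z\lambda^{-N_\beta}$ is a field, with a constant independent of $\beta$. Apply (iii) to it with $v=\lambda^{N_\beta}\Omega$, and use (3) and (1). ∎

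**Lemma 6.** If $L$ and $B$ are fields and $\Lambda=\sum_{y,z\in W}Q_{yz}L_y^*B_z$, then
$$\|\Lambda\Omega-\langle\Omega,\Lambda\Omega\rangle\Omega\|^2\le Cn .$$

*Proof.* On $W$ we have $Q_{yz}=\delta_{yz}-K_{yz}$. Since $K^2\le K$,
$$\sum_z|K_{yz}|^2\le K_{yy}.\tag{9}$$
Put $h_y=\sum_zQ_{yz}B_z\Omega$ and $u^\alpha_{xz}=\{a_x,B_z^\alpha\}\Omega$. The identity $[a_x,L_y^*B_z]=\{a_x,L_y^*\}B_z-L_y^*\{a_x,B_z\}$ gives
$$[a_x,\Lambda]\Omega=\sum_{\alpha:\,x\in D_\alpha}s_\alpha(v_x^\alpha-\tilde v_x^\alpha),$$
where
$$v_x^\alpha=\sum_{y\in D_\alpha}\{a_x,(L_y^\alpha)^*\}h_y,\qquad \tilde v_x^\alpha=\sum_{z\in D_\alpha}\Big(L_z^*-\sum_yK_{yz}L_y^*\Big)u_{xz}^\alpha .$$
By (7), (1) and Cauchy–Schwarz, it suffices to prove
$$\sum_\alpha s_\alpha\sum_{x\in D_\alpha}\big(\|v_x^\alpha\|^2+\|\tilde v_x^\alpha\|^2\big)\le Cn.\tag{10}$$

*The terms $v_x^\alpha$.* Apply Lemma 5(i) and $\sum_{x\in D_\alpha}a_x^*a_x=N_\alpha$ to each of the two products in the anticommutator. This gives, for some constant $\lambda$,
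$$\sum_{x\in D_\alpha}\|v_x^\alpha\|^2\le C\sum_{y\in D_\alpha}\|\lambda^{N_\alpha}h_y\|^2 .$$
Now $h_y=B_y\Omega-B(K_{y\cdot})\Omega$. By (1) and Lemma 5(ii), the first part contributes at most $C\sum_{\beta\sim\alpha}s_\beta k(D_\beta)$. By Lemma 5(iv) and (9), the second contributes at most $Ck(D_\alpha)$. Multiplying by $s_\alpha$ and summing gives at most $Cn$, by (1).

*The terms $\tilde v_x^\alpha$.* Fix $\alpha$ and $x$, and write $u_z=u^\alpha_{xz}$. Sums over $z$ are over $D_\alpha$. By Cauchy–Schwarz and Lemma 5(i),
$$\Big\|\sum_zL_z^*u_z\Big\|^2\le C\sum_{\beta\sim\alpha}s_\beta\sum_z\|C^{N_\beta}u_z\|^2 .$$
For the other part take independent uniform signs $\varepsilon_z$. Put $\chi_y=\sum_z\varepsilon_z\overline{K_{yz}}$ and $u=\sum_z\varepsilon_zu_z$. Then
$$\sum_{y,z}K_{yz}L_y^*u_z=\mathbb E_\varepsilon[L(\chi)^*u].$$
In any Hilbert space, $\mathbb E_\varepsilon\|\sum\varepsilon_zw_z\|^4\le3(\sum\|w_z\|^2)^2$. Together with Jensen's inequality, Lemma 5(iii) and Cauchy–Schwarz, this gives
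$$\Big\|\sum_{y,z}K_{yz}L_y^*u_z\Big\|^2\le C\sum_\beta s_\beta\Big(\sum_{y\in D_\beta,\,z\in D_\alpha}|K_{yz}|^2\Big)\sum_z\|C^{N_\beta}u_z\|^2 .$$
Sum both bounds over $x$ and apply Lemma 5(ii):
$$\sum_{x\in D_\alpha}\|\tilde v_x^\alpha\|^2\le Ck(D_\alpha)\sum_\beta s_\beta\Big(1_{\beta\sim\alpha}+\sum_{y\in D_\beta,\,z\in D_\alpha}|K_{yz}|^2\Big).$$
By (1) and (9), the sum over $\beta$ is at most $A+Ak(D_\alpha)\le C$. Another use of (1) proves (10). ∎

### 3.4 The identity

**Proposition 7.** Let $F=(F^1,\dots,F^p)$ be $A$-local. There are real random variables $\eta_y^i$, $y\in W$, vanishing unless $y\in X$, with the following properties.

(a) For every real function $G$ on subsets of $W$,
$$\operatorname{Cov}(F^i,G)=\mathbb E\sum_y\eta_y^i\,\nabla_yG .$$

(b) The variables $\Gamma_{ij}=\sum_y\eta_y^i\nabla_yF^j$ and $\Gamma_{ijl}=\sum_y\eta_y^i\nabla_yF^j\nabla_yF^l$ have variance at most $Cn$.

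(c) Suppose $w:\mathbb R^p\to(0,1]$ satisfies $w(t')\le(1+2|t-t'|)^2w(t)$ for all $t,t'$. Then $\omega=w(F)$ satisfies
$$\mathbb E\Big[\omega\sum_y|\eta_y^i|(1+|\nabla_yF|)^5\Big]\le C(n\,\mathbb E\omega+1).$$

*Proof.* Fix $i$. Let $T_\alpha$ be given by Lemma 4 for $F_\alpha^i$. The operators $B_z^\alpha=[a_z,T_\alpha]$ define a field, since $\sum_z\|B_z^\alpha v\|^2\le4mC^{2m}\|v\|^2$ on $\{N_\alpha=m\}$. For $y\in\hat W$ put $h_y=\sum_{z\in W}Q_{yz}B_z\Omega$. Lemma 4 and (6) give
$$(F^i-\mathbb EF^i)\Omega=\sum_{y\in\hat W}a_y^*h_y .$$
Define
$$\eta_y^i(S)=\operatorname{Re}\frac{(a_y^*h_y)(S)}{\Omega(S)}\qquad\text{when }\Omega(S)\ne0 .$$

(a) We have $\operatorname{Cov}(F^i,G)=\sum_y\langle h_y,a_yG\Omega\rangle$. By (6),
$$\sum_y\langle h_y,Ga_y\Omega\rangle=\sum_z\Big\langle B_z\Omega,\;G\sum_yQ_{zy}a_y\Omega\Big\rangle=0 .$$
We may thus replace $a_yG$ by $[a_y,G]=a_y\nabla_yG$, which vanishes for $y\notin W$. So the covariance is $\sum_{y\in W}\langle a_y^*h_y,(\nabla_yG)\Omega\rangle$. Take real parts.

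(b) Let $g_y$ be $\nabla_yF^j$ or $\nabla_yF^j\nabla_yF^l$. Then $L_y=g_ya_y$ is a field for the enlarged system. Its terms are $(\nabla_yF_\alpha^j)a_y$ in the first case, and $(\nabla_yF^j_\alpha)(\nabla_yF^l_\beta)a_y$ with $\alpha\sim\beta$ in the second. Adding zero terms makes $B$ a field for that system too.

In Lemma 6 we then have $\Lambda\Omega=\sum_yg_ya_y^*h_y$. Hence $\sum_y\eta_y^ig_y=\operatorname{Re}[(\Lambda\Omega)(S)/\Omega(S)]$. Its variance is at most $\|\Lambda\Omega-\langle\Omega,\Lambda\Omega\rangle\Omega\|^2\le Cn$.

(c) For a large constant $\lambda$, put
$$V=N(W)+\sum_\alpha s_\alpha N_\alpha\lambda^{N_\alpha}+\sum_{\alpha\sim\beta}s_\alpha s_\beta N_{\alpha\beta}\lambda^{N_{\alpha\beta}} .$$
By (3), (4) and (7), applied to the enlarged system, $\mathbb EV\le Cn$ and $\operatorname{Var}V\le Cn$. Since $0<\omega\le1$,
$$\mathbb E[\omega V]\le Cn\,\mathbb E\omega+C\sqrt{n\,\mathbb E\omega}\le C(n\,\mathbb E\omega+1).$$
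It remains to bound the left side of (c) by $C\,\mathbb E[\omega V]$.

For $y\in S$ we have
$$|\eta_y^i(S)|\,|\Omega(S)|\le|h_y(S\setminus\{y\})|,\qquad \omega(S)^{1/2}\le(1+2|\nabla_yF|)\,\omega(S\setminus\{y\})^{1/2}.$$
By Cauchy–Schwarz, the left side of (c) is at most
$$2\Big(\sum_y\|\omega^{1/2}h_y\|^2\Big)^{1/2}\Big(\mathbb E\Big[\omega\sum_{y\in X}(1+|\nabla_yF|)^{12}\Big]\Big)^{1/2}.$$
The last expectation is at most $C\,\mathbb E[\omega V]$ by (4). For the first factor, $\|Q\|\le1$ and (1) give
$$\sum_y\|\omega^{1/2}h_y\|^2\le\sum_z\|\omega^{1/2}B_z\Omega\|^2\le A\sum_\alpha s_\alpha\sum_z\|\omega^{1/2}B_z^\alpha\Omega\|^2 .$$

Fix $\alpha$, and group configurations into blocks according to $S_0=S\setminus D_\alpha$ and $m=|S\cap D_\alpha|$. The operator $B_z^\alpha$ maps vectors supported on the block $(S_0,m)$ to vectors supported on $(S_0,m-1)$. It vanishes if $m=0$.

Let $S$ lie in the first of these blocks and $S'$ in the second. Then $N_{\alpha\beta}(S')\le N_{\alpha\beta}(S)$, so $|F(S)-F(S')|\le2\sum_{\beta\sim\alpha}s_\beta A^{N_{\alpha\beta}(S)}$. Hence
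$$\omega(S')\le C\omega(S)\Big(1+\sum_{\beta\sim\alpha}s_\beta A^{2N_{\alpha\beta}(S)}\Big).$$
Applying the defining bound of a field block by block, we get
$$\sum_z\|\omega^{1/2}B_z^\alpha\Omega\|^2\le C\,\mathbb E\Big[\omega\,1_{N_\alpha\ge1}C^{N_\alpha}\Big(1+\sum_{\beta\sim\alpha}s_\beta A^{2N_{\alpha\beta}}\Big)\Big].$$
Multiply by $s_\alpha$ and sum. The result is at most $C\,\mathbb E[\omega V]$ if $\lambda$ is large enough. ∎

## 4. Proof of Theorem 2

### 4.1 Finite $W$

Replacing $F$ by $(\Sigma/n)^{-1/2}F$ and enlarging $A$, we may assume $\Sigma=nI$. Put $\epsilon=n^{-1/2}$, so that $Y=\epsilon(F-\mathbb EF)$. For $\psi\in\Psi_p$ let
$$\varphi=1_{\{\psi\le0\}},\qquad\varphi_s(x)=\mathbb E\varphi(\sqrt{1-s}\,x+\sqrt s\,Z),\qquad \kappa_t=\sup_{\psi}|\mathbb E\varphi_t(Y)-\mathbb E\varphi(Z)| .$$

**Step 1: smoothing.** For $0<t\le1/2$,
$$\kappa\le2\kappa_t+C\sqrt t.\tag{11}$$
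To prove this, let $\mathcal D(\psi)=\mathbb P(\psi(Y)\le0)-\mathbb P(\psi(Z)\le0)$ and $u=\sqrt{t/(1-t)}$. By scale invariance of $\Psi_p$, we have $\kappa_t=\sup_\psi|\mathbb E\,\mathcal D(\psi(\cdot+uZ))|$.

Choose $b$ with $\mathbb P(|Z|\le b)=3/4$, and put $\psi_z=\psi(\cdot+uz)-2ub$. For $|z|\le b$ we have $\psi-4ub\le\psi_z\le\psi$, so $\mathcal D(\psi_z)\ge\mathcal D(\psi)-Cu$ by Lemma 3. Averaging over $z$ gives
$$\kappa_t\ge\tfrac34(\mathcal D(\psi)-Cu)-\tfrac14\kappa .$$
Using $+2ub$ instead gives the same bound with $-\mathcal D(\psi)$. Taking the supremum over $\psi$ proves (11).

**Step 2: derivatives.** Let $\mu$ be a multi-index of order $m\in\{2,3,4\}$, with Hermite polynomial $\mathrm{He}_\mu$. Then
$$\partial^\mu\varphi_s(x)=\Big(\frac{1-s}s\Big)^{m/2}\mathbb E\big[\varphi(\sqrt{1-s}\,x+\sqrt s\,Z)\,\mathrm{He}_\mu(Z)\big].\tag{12}$$
We may subtract the constant $\varphi(\sqrt{1-s}\,x)$ from $\varphi$, since $\mathbb E\,\mathrm{He}_\mu(Z)=0$. The difference vanishes unless $2\sqrt s\,|Z|\ge|\psi(\sqrt{1-s}\,x)|$. Therefore
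$$|\partial^\mu\varphi_s(x)|\le C(1-s)s^{-m/2}w_s(x),\qquad w_s(x)=\big(1+s^{-1/2}|\psi(\sqrt{1-s}\,x)|\big)^{-2}.\tag{13}$$

Each superlevel set of $w_s$ is a difference of two nested sets controlled by $\kappa$. Also $\mathbb Ew_s(Z)\le C\sqrt s$, by Lemma 3 for $s\le1/2$ and trivially otherwise. Hence
$$\mathbb Ew_s(Y)\le Cm_s,\qquad m_s:=\sqrt s+\kappa.\tag{14}$$

For $m=3$ we need a bound that keeps cancellation. Differentiating $\mathbb E\varphi_s(Z+x)=\mathbb E\varphi(Z+\sqrt{1-s}\,x)$ at $x=0$ gives $|\mathbb E\partial^\mu\varphi_s(Z)|\le C(1-s)$. To compare $Y$ with $Z$, condition on the Gaussian variable inside (12) and use the definition of $\kappa$. This gives
$$|\mathbb E\partial^\mu\varphi_s(Y)|\le C(1-s)(1+\kappa s^{-3/2})\qquad(m=3).\tag{15}$$

**Step 3: expansion.** Let $\epsilon^2\le s<1$. Apply Proposition 7(a) to $G=\partial_i\varphi_s(Y)$ and expand at $Y$:
$$\begin{aligned}\mathbb E[Y_i\partial_i\varphi_s(Y)]&=\epsilon\,\mathbb E\sum_y\eta_y^i\big(\partial_i\varphi_s(Y)-\partial_i\varphi_s(Y-\epsilon\nabla_yF)\big)\\&=\epsilon^2\sum_j\mathbb E[\Gamma_{ij}\partial_{ij}\varphi_s(Y)]-\frac{\epsilon^3}2\sum_{j,l}\mathbb E[\Gamma_{ijl}\partial_{ijl}\varphi_s(Y)]+R .\end{aligned}$$

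By Proposition 7(a), $\epsilon^2\mathbb E\Gamma_{ij}=\delta_{ij}$. By Proposition 7(b), (13), (14) and $w_s\le1$, the first term differs from $\mathbb E\partial_{ii}\varphi_s(Y)$ by at most
$$C(1-s)\,\epsilon\,s^{-1}m_s^{1/2}.$$

Proposition 7(c) with $w\equiv1$ gives $|\mathbb E\Gamma_{ijl}|\le Cn$. Split $\Gamma_{ijl}$ into its mean and its fluctuation, and use (15) and (13) respectively. The second term is then bounded in absolute value by
$$C(1-s)\big(\epsilon+\epsilon\kappa s^{-3/2}+\epsilon^2s^{-3/2}\big).$$

Since $\epsilon\le\sqrt s$ and $\psi$ is 2-Lipschitz, $w(t)=w_s(\epsilon(t-\mathbb EF))$ satisfies the hypothesis of Proposition 7(c). In particular, $w_s\le(1+2|\nabla_yF|)^2w_s(Y)$ on the segment from $Y$ to $Y-\epsilon\nabla_yF$. Taylor's formula, (13) and (14) give
$$|R|\le C(1-s)\epsilon^4s^{-2}\,\mathbb E\Big[w_s(Y)\sum_y|\eta_y^i|(1+|\nabla_yF|)^5\Big]\le C(1-s)\,\epsilon^2s^{-2}m_s .$$

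Add the three bounds and sum over $i$. Using $\epsilon\le\sqrt s$ and $s^{-1}\sqrt\kappa\le s^{-1/2}+\kappa s^{-3/2}$, we obtain
$$\big|\mathbb E[\Delta\varphi_s(Y)-Y\cdot\operatorname{grad}\varphi_s(Y)]\big|\le C(1-s)\,\epsilon\big(s^{-3/4}+(\kappa+\epsilon)s^{-3/2}\big).$$

**Step 4: recursion.** The Ornstein–Uhlenbeck equation reads $2(1-s)\partial_s\varphi_s=\Delta\varphi_s-x\cdot\operatorname{grad}\varphi_s$, and $\varphi_1=\mathbb E\varphi(Z)$. Integrating from $t\ge\epsilon^2$ to 1 gives
$$\kappa_t\le C\epsilon+C\epsilon(\kappa+\epsilon)t^{-1/2}.$$
Take $t=\ell^2\epsilon^2$ with $\ell\ge1$. If $t\le1/2$, then (11) yields $\kappa\le C_0\ell\epsilon+C_0\kappa/\ell$, with $C_0\ge1$ independent of $\ell$. The choice $\ell=2C_0$ proves (5). If this choice gives $t>1/2$, then $n\le C$ and (5) is trivial.

### 4.2 General $W$

Choose increasing finite partitions that generate the $\sigma$-algebra, such that each $D_\alpha$ is a union of cells. Discard null cells. Let $\Pi_m$ be the conditional expectation for the $m$th partition, and let $X_m$ be the DPP with kernel $\Pi_mK\Pi_m$.

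The spectral decomposition of $K$ gives $\Phi\in L^2(W;\ell^2)$ such that $\rho^{(j)}(x)$ is the Gram determinant of $\Phi(x_1),\dots,\Phi(x_j)$. For $X_m$ the corresponding function is $\Pi_m\Phi$, which converges to $\Phi$ in $L^2$. Hence $\rho_m^{(j)}\to\rho^{(j)}$ in $L^1(W^j)$. Jensen's inequality gives $k_m(D_\alpha)\le k(D_\alpha)$ and $k_m(W)\le k(W)$, so $\int\rho_m^{(j)}\le k(W)^j$. The Janossy densities
$$\sum_{i\ge0}\frac{(-1)^i}{i!}\int_{W^i}\rho_m^{(j+i)}(x,z)\,dz$$
therefore converge in $L^1$, and $X_m\to X$ in total variation.

The process $X_m$ has at most one point in each cell. Its occupied cells form a finite DPP, whose matrix is that of $\Pi_mK\Pi_m$ in the basis of normalized cell indicators.

Define $F^{(m)}$ by averaging each $F_\alpha$, viewed on $j$-tuples, over products of cells, for every $j$. (Give $F_\alpha$ the value zero on tuples with repetitions.) Then $F^{(m)}(X_m)$ is an $A$-local statistic of that finite DPP. By martingale convergence, almost surely $F^{(m)}(S)\to F(S)$ for all $S\subset X$.

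It follows that $F^{(m)}(X_m)$ and $\sum_{y\in X_m}|\nabla_yF^{(m)}(X_m)|^2$ converge in law to their counterparts for $F$ and $X$. Their moments converge too, because (3) bounds all moments uniformly in $m$. So part (i) passes to the limit.

In part (ii), the covariance matrices converge and are eventually at least $nI/(2A)$. The standardized statistics $Y^{(m)}$ thus converge in law to $Y$. By Section 4.1, the Kolmogorov distance between $\psi(Y^{(m)})$ and $\psi(Z)$ is at most $Cn^{-1/2}$ for each $\psi\in\Psi_p$. This bound is preserved under weak limits, which proves (5) and Theorem 2. ∎

## 5. Proof of Theorem 1

From now on $X$ denotes the process restricted to $W$. Constants have the dependence stated in Theorem 1.

### 5.1 The statistics are local

For $z\in\mathbb Z^d$ let $W_z=W\cap(z+[0,1)^d)$. For $1\le j\le q$ and $\alpha=(z_1,\dots,z_j)$ with all $W_{z_i}$ nonempty, put
$$D_\alpha=\bigcup_iW_{z_i},\qquad s_\alpha=\sigma_j(\alpha).$$
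Then $k(D_\alpha)\le qM$. There are $O(2^{md(j-1)})$ tuples of length $j$ and diameter at most $2^m$ that contain a given $z$. Summing over dyadic scales gives $\sum_{\beta\sim\alpha}s_\beta\le C\sum_m2^{-m\gamma}\le C$. Similarly, $\int_{W^j}\sigma_j\le Cn$.

If $|g|\le C\sigma_j$, then $\sum^{\neq}_{x\in X^j}g(x)$ is $A$-local for this system, with $A\le C$. Indeed, for $\alpha$ of length $j$ take
$$F_\alpha(I)=s_\alpha^{-1}\sum^{\ne}_{x_i\in I\cap W_{z_i}}g(x),$$
which is bounded by $C|I|^j$. As $k(W)\le Mn$, Theorem 2 applies to vectors of such statistics.

### 5.2 Parts (a) and (d)

Put
$$\xi=n^{-1/2}e(\theta^*),\qquad\zeta=n^{-1/2}\big(\nabla_\theta e(\theta^*)+nH\big),\qquad V=\sum_{j\le q}\sum^{\ne}_{x\in X^j}\sigma_j(x).$$
By Campbell's formula, $\sqrt n\,\xi$ and $\sqrt n\,\zeta$ are centred local statistics. Theorem 2(i) gives $\mathbb E|\xi|^2+\mathbb E|\zeta|^2\le C$ and $\operatorname{Var}V\le Cn$. Also $\mathbb EV\le Cn$. For any fixed $c_0>0$, the event
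$$\mathcal G=\{|\xi|+|\zeta|\le c_0\sqrt n,\ V\le\mathbb EV+n\}$$
therefore has probability at least $1-C/n$.

By (A2) and (A3), the second derivatives of $e$ on $\Theta_0$ are bounded by $C(V+n)$, hence by $Cn$ on $\mathcal G$. On $\mathcal G$, the map $\theta\mapsto\theta+(nH)^{-1}e(\theta)$ thus has derivative of norm at most $Mc_0+C|\theta-\theta^*|$. It moves $\theta^*$ by at most $M|\xi|/\sqrt n\le Mc_0$.

Choose $r_1$ and then $c_0$ small. The map is then a $\frac12$-contraction of $\{|\theta-\theta^*|\le r_1\}$ into itself. Its fixed point $\hat\theta$ is the unique zero of $e$ in that ball, and $|\hat\theta-\theta^*|\le2M|\xi|/\sqrt n$. With Chebyshev's inequality this proves (a).

Taylor expansion of $e(\hat\theta)=0$ gives
$$|\sqrt nH(\hat\theta-\theta^*)-\xi|\le Cn^{-1/2}(|\xi|^2+|\zeta|^2)\quad\text{on }\mathcal G.\tag{16}$$
For (d), fix $u\in\mathbb R^p$. If $u^T\Sigma_\infty u=0$, then $u^T\xi\to0$ in $L^2$. Otherwise Theorem 2(ii) applies to $u^Te(\theta^*)$. The Cramér–Wold device and (16) finish the proof.

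### 5.3 Part (b)

Put $\epsilon=n^{-1/2}$, $Y=\Sigma^{-1/2}e(\theta^*)$ and $\hat Y=n\Sigma^{-1/2}H(\hat\theta-\theta^*)$. We may assume that $n$ is large. Theorem 2 gives $d_c(Y,Z)\le C\epsilon$. Since $\tau I\le\Sigma/n\le CI$, (16) gives
$$|\hat Y-Y|\le C_1\epsilon(|Y|^2+|\zeta|^2)\quad\text{on }\mathcal G.$$
If exactly one of $Y,\hat Y$ lies in a convex set $\mathcal B$, then $|d_{\mathcal B}(Y)|\le|\hat Y-Y|$. So it suffices to prove, uniformly in $\mathcal B$, that
$$\mathbb P\big(|d_{\mathcal B}(Y)|\le C_1\epsilon(|Y|^2+|\zeta|^2)\big)\le C\epsilon.\tag{17}$$

The covariance of $(Y,\zeta)$ may be singular, so we add noise. Take $p$ further independent copies of $X$, and let $\tilde Y\in\mathbb R^{p^2}$ list the corresponding copies of $Y$. The $p+1$ processes together form a DPP on the disjoint union of $p+1$ copies of $W$.

View $\zeta$ as a vector in $\mathbb R^{p^2}$. The vector $\zeta-\operatorname{Cov}(\zeta,Y)Y+\tilde Y$ is uncorrelated with $Y$, and its covariance lies between $I$ and $CI$. Let $Y'$ be its standardization, and put $\mathbf Y=(Y,Y')$. Then $\sqrt n\,\mathbf Y$ is a centred $C$-local statistic with covariance $nI$. Hence (5) holds for $\mathbf Y$.

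The event $\{|\tilde Y|^2\le2p^2\}$ is independent of $(Y,\zeta)$ and has probability at least $1/2$. On it, $|Y|^2+|\zeta|^2\le C(1+|\mathbf Y|^2)$. Also $\mathbb P(|\mathbf Y|^2>1/\epsilon)\le C\epsilon$. For a suitable $C_2$, the left side of (17) is therefore at most
$$2\,\mathbb P\big(|d_{\mathcal B}(Y)|\le r(\mathbf Y)\big)+C\epsilon,\qquad r(x)=C_2\epsilon\big(1+\min(|x|^2,1/\epsilon)\big).$$

Let $g(y,y')=d_{\mathcal B}(y)$. The function $r$ has Lipschitz constant $2C_2\sqrt\epsilon$, so $g\pm r\in\Psi_{p+p^2}$ for large $n$. Since $\{|g|\le r\}=\{g-r\le0\}\setminus\{g+r<0\}$, (5) allows us to replace $\mathbf Y$ by $Z$ at a cost of $C\epsilon$.

On $\{m-1\le|x|^2<m\}$, the density of $Z$ is at most $Ce^{-m/4}$ times that of $\sqrt2Z$. By Lemma 3,
$$\mathbb P(|g(Z)|\le r(Z))\le C\sum_{m\ge1}e^{-m/4}\,\mathbb P\big(|g(\sqrt2Z)|\le C_2\epsilon(1+m)\big)\le C\epsilon .$$
This proves (17), and hence (b).

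### 5.4 Part (c)

Fix a unit vector $u\in\mathbb R^p$, and write $\rho^{(j)}=\rho^{(j)}(\cdot\,;\theta^*)$. Symmetrizing the test functions gives $u^Te(\theta^*)=U-\mathbb EU$, where
$$U=\sum_{j=1}^qU_j,\qquad U_j=\sum_{I\subset X,\,|I|=j}g_j(I),\qquad|g_j|\le C\sigma_j .$$
It also gives $nu^TH=\sum_j\frac1{j!}\int g_j\,(\nabla_\theta\rho^{(j)})^T$. Put
$$v=n^{-1}\operatorname{Var}U,\qquad t_j=n^{-1}\int_{W^j}|g_j|\sqrt{\rho^{(j)}} .$$
We must bound $v$ from below.

*The $t_j$ are not all small.* Let $g_j(x)\neq0$, and write $\rho=\rho^{(j)}(x)$ and $\rho'=\nabla_\theta\rho^{(j)}(x;\theta^*)$. The joint intensity is nonnegative at the parameter $\theta^*-r_0\rho'/M\in\Theta_0$. Taylor's formula and (A3) give
$$0\le\rho-\frac{r_0|\rho'|^2}M+\frac{r_0^2|\rho'|^2}{2M}.$$
So $|\rho'|^2\le2M\rho/r_0$. With (A4) this yields
$$M^{-1}\le|u^TH|\le C\sum_jt_j.\tag{18}$$

*An upper bound on variances.* For $y\in X$, we can bound $|\nabla_yU_j|$ by $\sum_{I\subset X,\,|I|=j,\,y\in I}|g_j(I)|$, and also as in (4). Multiply these two bounds, and use Theorem 2(i), (2), (1) and $\rho^{(j)}\le M^j$:
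$$\operatorname{Var}U_j\le2\sum_\alpha s_\alpha\,\mathbb E\Big[A^{N_\alpha}\sum_I|g_j(I)|\,|I\cap D_\alpha|\Big]\le C\,\mathbb E\sum_I|g_j(I)|\le Cnt_j.\tag{19}$$

*A lower bound on variances.* Let $\pi=1-\delta$. The kernel $K_{\theta^*}/\pi$ defines a DPP $X'$ on $W$. Retaining its points independently with probability $\pi$ gives the law of $X$. Let $\iota_x$ be the retention indicators.

Given $X'$, expand $U_1+\dots+U_j$ in the orthogonal basis $\prod_{x\in I}(\iota_x-\pi)$, $I\subset X'$. The coefficient of a $j$-point set $I$ is $g_j(I)$. The conditional variance is therefore at least $(\pi\delta)^j\sum_{I\subset X',|I|=j}g_j(I)^2$. Taking expectations,
$$\operatorname{Var}(U_1+\dots+U_j)\ge\frac{\delta^j}{j!}\int_{W^j}g_j^2\rho^{(j)}.\tag{20}$$

*Conclusion.* Since $\gamma>0$, we can fix $b\in(0,1/2)$ so small that $\int_{W^j}\sigma_j^{(1-2b)/(1-b)}\le Cn$ for all $j\le q$. As $|g_j|\sqrt{\rho^{(j)}}\le C\sigma_j$, Hölder's inequality gives
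$$t_j\le\frac Cn\int_{W^j}(g_j^2\rho^{(j)})^b\,\sigma_j^{1-2b}\le C\Big(\frac1n\int_{W^j}g_j^2\rho^{(j)}\Big)^b .$$
Write $U_1+\dots+U_j=U-\sum_{i>j}U_i$. Then (19) and (20) give
$$t_j\le C\Big(v+\sum_{i>j}t_i\Big)^b .$$
If $v\le1$, downward induction from $j=q$ shows that $t_j\le Cv^{b^q}$ for all $j$. By (18), $v$ is bounded below by a positive constant independent of $u$ and $W$. This proves (c) and completes the proof of Theorem 1. ∎
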